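# Theta Sheaves, Simple Singularities and the Limits of Orbit Parametrisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorne and Laga parametrised the 2-Selmer elements in the deformation family of a simple curve singularity by the vectors of a Vinberg representation. We prove a converse in which no group is assumed. The 2-Selmer elements attached to a weighted homogeneous plane curve singularity admit a polynomial parametrisation, flat and with reduced fibres, if and only if the singularity is simple. In that case Thorne's parametrisation is the only one of its degree. Plane curves of degree at least 4 have no such parametrisation, and neither do pairs of 2-Selmer elements of odd hyperelliptic Jacobians of dimension at least 2. The nonexistence results follow from one inequality, obtained by applying Bogomolov's theorem to a sheaf built from the theta group.

## 1. Introduction

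### 1.1. Context

Bhargava and Shankar [BS] computed the average size of the 2-Selmer group of elliptic curves by writing Selmer elements as binary quartic forms and counting lattice points. Bhargava and Gross [BG] extended the method to odd hyperelliptic curves. Thorne [Th1] placed both constructions in a series indexed by the simple singularities, and Laga [La] bounded the average size of the 2-Selmer group for the whole series.

The heuristics of Poonen and Rains [PR] give no special role to simple singularities. One would like to treat all plane quartics, or trigonal curves of large genus, in the same way. The restriction to ADE could be an artefact of Lie theory. Some other polynomial construction, perhaps with no group behind it, might reach these curves.

We show that, for constructions that are flat with reduced fibres, this does not happen. A numerical invariant of the family must be positive, and it changes sign exactly where the simple singularities end.

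### 1.2. Statement of results

We work over $\mathbb C$. Nonexistence over $\mathbb C$ implies nonexistence over $\mathbb Q$.

Let $B=\operatorname{Spec}\mathbb C[b_1,\dots,b_r]$, where $b_i$ has weight $d_i>0$. Let $C\to B$ be a $\mathbb G_m$-equivariant family of projective curves of genus $g\ge1$, with reduced discriminant $\Delta$. Write $J$ for the Jacobian over $B^{\rm rs}=\{\Delta\ne0\}$.

**Definition 1.1.** A *polynomial Selmer family* consists of a vector space $V$, a morphism $\pi\colon V\to B$, and a $J[2]$-torsor $\mathcal T$ on $V^{\rm rs}=\pi^{-1}(B^{\rm rs})$, such that:

- **(P1)** $\pi$ is flat with reduced fibres, and there is $e\in\mathbb Q_{>0}$ such that each $\pi^*b_i$ is homogeneous of degree $ed_i$;
- **(P2)** the monodromy of $\mathcal T$ around each component of $\{\pi^*\Delta=0\}$ has a fixed point;
- **(P3)** the restriction of $\mathcal T$ to a general fibre of $\pi$ is connected.

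It is a *parametrisation* if, for infinitely many $n$, the induced map
$$\pi_n\colon V\otimes\mathbb C[t]_{\le n}\longrightarrow\bigoplus_i\mathbb C[t]_{\le ned_i}$$
is dominant. Replacing $J[2]$ by $J[2]^k$ defines the same notions for $k$-tuples.

Condition (P2) is local solubility: it says that a general $v(t)$ defines a 2-Selmer element over $\mathbb C(t)$. Condition (P3) excludes classes that depend only on the curve, such as the zero class. It holds whenever the general fibre is $G/J_b[2]$ with $G$ connected and $\mathcal T$ restricts to $G$. Dominance asks that a general curve over $\mathbb C(t)$ receive at least one Selmer element.

Let $f(x,y)$ be weighted homogeneous with an isolated singularity, not of type $A_1$. The *family of $f$* consists of the curves $f+\sum b_i\phi_i=0$, completed smoothly at infinity. Here the $\phi_i$ are the members of a monomial basis of $\mathbb C[x,y]/(f_x,f_y)$ that have lower weight than $f$. For simple $f$ these are the families of [La].

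**Theorem 1.2.** *The family of $f$ has a parametrisation if and only if $f$ is a simple singularity.*

For simple $f$, let $(G,W)$ be Thorne's representation, with quotient map $p\colon W\to B$.

**Theorem 1.3.** *Let $f$ be simple. Let $(V,\pi,\mathcal T)$ be a parametrisation with $\deg\pi^*b_i=\deg p^*b_i$ for all $i$. Then there is a linear surjection $\varphi\colon V\to W$ such that $\pi=p\circ\varphi$ and $\mathcal T$ is the pullback of Thorne's torsor.*

So the Vinberg representation can be recovered from a definition that mentions no group action.

**Theorem 1.4.** *The family of all plane curves of degree $d\ge4$ has no parametrisation. Neither does the family of all curves of bidegree $(m,m')$ on $\mathbb P^1\times\mathbb P^1$ with $m,m'\ge3$.*

Proposition 3.5 gives a criterion for linear systems on other surfaces. Our last application concerns second moments.

**Theorem 1.5.** *The families of type $A_r$ $(r\ge4)$, $E_6$, $E_7$ and $E_8$ have no parametrisation of pairs of 2-Selmer elements.*

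In each nonexistence statement we prove more: for every polynomial Selmer family, the image of $\pi_n$ has codimension at least $n-\dim V$.

The obstruction is explicit. Let $\delta$, $\nu$ and $\tau$ be the weighted degrees of the discriminant, the binodal locus and the cuspidal locus. Put
$$\Theta=\delta^2-2\nu-\tfrac{10}3\tau,\qquad \Phi_k=\sum_i d_i^2-(1-2^{-k})\,\Theta.$$
For an admissible family (Definition 3.1), a parametrisation of $k$-tuples forces
$$e\,\Phi_k\ \ge\ \sum_i d_i.\tag{1.1}$$
Thorne's representations give equality for $k=1$. Here are some values.

| Family | $A_2$ | $E_7$ | $E_8$ | $x^4+y^4$ | $x^7+y^3$ | plane quartics | bidegree $(3,3)$ |
|---|---|---|---|---|---|---|---|
| $\max d_i$ | 3 | 18 | 30 | 4 | 21 | 1 | 1 |
| $\Phi_1$ | 5 | 70 | 128 | 0 | $-61$ | $-9/2$ | $-6$ |

### 1.3. Relation to other works

The existence half of Theorem 1.2 is due to Thorne and Laga. We only check that their construction satisfies Definition 1.1. The proof of Theorem 1.3 also uses Laga's results on the nodal locus and on purity.

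Bhargava and Ho [BH] catalogue coregular representations attached to genus one curves. Laga and Romano [LR] classify the subregular families of curves in Vinberg representations. For recent counting results with such representations, see [BSW] and [Ol]. These works start from a representation, whereas we start from the curves.

Several ideas are borrowed:

- De Jong and Starr [dJS] relate the second Chern character of a variety to rational curves on its spaces of rational curves. This suggested the shape of (1.1).
- Bogomolov's inequality is a standard tool for families of covers of the line [DP].
- Proposition 5.3 adapts the proof of the Grauert–Mülich theorem.
- The algebra in §5.1 comes from Mumford's theta group [Mu].
- The enumerative formulas of §3 are classical. The variance in Proposition 3.4 is the weighted homogeneous case of Hertling's variance of the spectrum [He].

### 1.4. Method of proof

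We bound the degree of the critical locus of $\pi$ in two ways.

Dominance forces the sheaf of vector fields along the fibres to have nonnegative slopes. Bogomolov's inequality for this sheaf gives an upper bound.

The torsor $\mathcal T$ defines a sheaf $\mathcal E$ of matrix algebras with a logarithmic connection. A destabilising subsheaf would be flat along the fibres, and (P3) rules this out. So $\operatorname{ch}_2(\mathcal E)\le0$. A residue calculation then shows that many branches of the discriminant with different local monodromy must cross. Every such crossing is a critical point of $\pi$, which gives a lower bound.

### 1.5. What is not proved

The main open problem here is to bound the average rank of the Jacobians of all plane quartics. We do not solve it, and we compute no new Selmer average. We show that a polynomial parametrisation in the sense above is not available for it.

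Condition (P1) is a real hypothesis. In particular, we do not prove that the analogues of Landesman's Selmer spaces [Lan] fail to be unirational. We also do not exclude constructions with nonlinear parameter spaces [Th2, Ku], or with auxiliary congruence conditions, as in the second moment for elliptic curves [BSS].

### 1.6. Organisation

Section 2 recalls facts on sheaves and connections. Section 3 computes $\Phi_k$ for our families. The upper bound is proved in §4 and the theta sheaf is studied in §5. We prove (1.1) and the nonexistence results in §6. Section 7 treats simple singularities.

### 1.7. Notation

We write $X=\mathbb P(V)$ and $N=\dim V$, and we identify Chern characters on $X$ with rational numbers. Semistability means slope semistability. The extreme Harder–Narasimhan slopes are $\mu_{\min}$ and $\mu_{\max}$. Tensor products of torsion-free sheaves are taken modulo torsion.

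## 2. Background

### 2.1. Semistable sheaves

**Proposition 2.1.** *Let $\mathcal F,\mathcal F'$ be torsion-free sheaves on a projective space of dimension at least 2.*

1. *We have $\mu_{\min}(\mathcal F\otimes\mathcal F')=\mu_{\min}(\mathcal F)+\mu_{\min}(\mathcal F')$. If $\mu_{\min}(\mathcal F)>\mu_{\max}(\mathcal F')$, then $\operatorname{Hom}(\mathcal F,\mathcal F')=0$.*
2. *If $\mathcal F$ is semistable of rank $s$ and slope $\mu$, then $2\operatorname{ch}_2(\mathcal F)\le s\mu^2$.*
3. *If $\mathcal F$ is reflexive and semistable with $c_1=\operatorname{ch}_2=0$, then it is trivial.*

*Proof.* Part 1 follows from [HL, Theorem 3.1.4]. Part 2 is Bogomolov's inequality [HL, Theorems 3.4.1 and 7.3.1]. In Part 3, $\mathcal F$ is an iterated extension of unitary flat bundles by [Si, Theorems 1 and 2]. Projective space is simply connected and has $H^1(\mathcal O)=0$, so $\mathcal F$ is trivial. ∎

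### 2.2. Logarithmic connections

Let $\mathbb L$ be a local system on the complement of a reduced divisor $D$ in a smooth projective variety. Its *canonical extension* is the reflexive sheaf that agrees, away from $\operatorname{Sing}D$, with Deligne's logarithmic extension whose exponents have real part in $(-\frac12,\frac12]$ [De]. On a surface it is locally free.

**Lemma 2.2.** *Let $\mathcal E$ be such an extension on a surface $S$. Suppose that the residues $R$ satisfy $\operatorname{tr}(R^2)=\rho$ along every component of $D$. Then*
$$2\operatorname{ch}_2(\mathcal E)=\rho\,D^2-\sum_{x\in\operatorname{Sing}D}\gamma_x,$$
*where the numbers $\gamma_x$ are as follows.*

1. *Suppose that in a frame of $\mathcal E$ near $x$ the connection is $d+\sum_jR_j\,dk_j/k_j$, where the $R_j$ are constant commuting matrices and the $D_j=\{k_j=0\}$ are the branches of $D$. Then*
$$\gamma_x=2\sum_{j<l}\bigl(\rho-\operatorname{tr}(R_jR_l)\bigr)(D_j\cdot D_l)_x.$$
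2. *At any other point, $\gamma_x$ is given by an invariant of the analytic germ of $(S,D,\mathbb L)$ that is additive in $\mathbb L$ and vanishes on trivial local systems.*

*Proof.* Let $\sigma\colon\tilde S\to S$ be the minimal log resolution on which the strict transform of $D$ is smooth. Let $\tilde{\mathcal E}$ be $\sigma^*\mathcal E$, except above the points in Part 2, where we take Deligne's extension. The connection on $\tilde{\mathcal E}$ is logarithmic. By [Oh] or [EV, Appendix B],
$$2\operatorname{ch}_2(\tilde{\mathcal E})=\sum_{A,A'}\operatorname{tr}(R_AR_{A'})\,(A\cdot A').$$
Here $A,A'$ run over the components of $\sigma^{-1}(D)$, and for $A\ne A'$ the trace is taken at each intersection point.

The self-intersections of the strict transforms contribute $\rho D^2$ plus local terms. All the other terms are local. The difference $[\tilde{\mathcal E}]-[\sigma^*\mathcal E]$ is a combination of sheaves supported on the exceptional fibres, so its $\operatorname{ch}_2$ is local too, by Riemann–Roch. These local terms are additive in $\mathbb L$ and vanish if $\mathbb L$ is trivial. This gives the formula and Part 2.

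At a point as in Part 1, the residues are the coefficients of $\sum_jR_j\,\sigma^*D_j$. Each $\sigma^*D_j$ has degree zero on every exceptional curve, so the terms with $A$ exceptional sum to zero. The remaining cross terms are
$$\sum_{j,l}\operatorname{tr}(R_jR_l)\ \tilde D_j\cdot(\sigma^*D_l-\tilde D_l).$$
If every trace were $\rho$, they would restore the contribution of $x$ to $\rho D^2$. For $j\ne l$ the intersection number is $(D_j\cdot D_l)_x$. Part 1 follows. ∎

## 3. Families of curves

### 3.1. Admissible families

**Definition 3.1.** The family $C\to B$ is *admissible* if $r\ge2$ and:

- **(A1)** outside a closed $\mathbb G_m$-stable subset $B_{\rm bad}$ of codimension at least 3, each singular fibre is irreducible with one node, two nodes or one cusp, and the family is versal for these singularities simultaneously;
- **(A2)** the vanishing cycles span $H_1(C_b,\mathbb F_2)$.

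The family need only be defined away from $B_{\rm bad}$.

We define $\nu$ and $\tau$ by the classes of the binodal and cuspidal loci in $A^2_{\mathbb G_m}(B)\cong\mathbb Z$. Thus a tuple of forms of degrees $ed_i$ on $\mathbb P^2$ that avoids $B_{\rm bad}$ and is transverse to these loci meets them in $e^2\nu$ and $e^2\tau$ points.

In our examples $B$ is an affine space of equations $F$ of curves on a smooth surface. The *singular scheme* of $F$ is cut out locally by $(F,F_x,F_y)$.

**Lemma 3.2.** *Suppose that for every $F\neq0$, the tangent space of $B$ surjects onto the functions on each subscheme of length at most 3 of the singular scheme of $F$. Then (A1) holds, except possibly for irreducibility.*

*Proof.* Let $B_{\rm bad}$ be the locus where the singular scheme has length at least 3. Outside it the singularities are as stated, and the hypothesis gives versality.

Let $F$ be a general point of a component of $B_{\rm bad}$, and let $\dot F$ be tangent to that component. There are three cases.

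- If $F$ has a point $P$ of multiplicity at least 3, move $P$ with $F$ and differentiate. This gives $\dot F\in\mathfrak m_P^2$.
- If $F$ has at least three singular points, the same argument shows that $\dot F$ vanishes at three of them.
- Otherwise the singularities have types $A_{k_j}$ with $\sum k_j\ge3$, and these types are locally constant on the component. So $\dot F$ vanishes on the singular scheme.

In each case $\dot F$ satisfies three independent conditions. ∎

Now pull back an admissible family of this kind by general forms of degrees $d_i$ on $\mathbb P^2$. We get a section $F$ of a line bundle $M$ on a smooth family of surfaces over $\mathbb P^2$, with relative canonical class $K$. By Bertini, the relative singular locus $\Sigma$ is a smooth curve. It is the normalisation of a plane curve of degree $\delta$ with $\nu$ nodes and $\tau$ cusps.

**Lemma 3.3.** *We have $\tau=2\deg(M+K)|_\Sigma$ and $\Theta=\deg M|_\Sigma-\tau/3$.*

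*Proof.* The Hessian of $F$ along the fibres is a section of $2(M+K)|_\Sigma$. It is nonzero at nodes. The model $y^2-x^3-px-q$ shows that it has a simple zero at each cusp.

Differentiating $F$ along the base gives a surjection $T_{\mathbb P^2}|_\Sigma\to M|_\Sigma$ that kills $T_\Sigma$. The map $T_\Sigma\to T_{\mathbb P^2}|_\Sigma$ has $\tau$ simple zeros. Hence
$$\deg M|_\Sigma=3\delta+2g(\Sigma)-2-\tau=\delta^2-2\nu-3\tau.\qquad∎$$

### 3.2. Weighted homogeneous singularities

Let $x,y,f$ have weights $a,b,h$, with $a\le b$. Put
$$m=\frac{(h-a)(h-b)}{ab},\qquad c=2-\frac{2(a+b)}h.$$
Then $m$ is the Milnor number and $c<2$. By Saito [Sa], $f$ is simple if and only if $c<1$. In that case $c=1-2/h_{\rm Cox}$, where $h_{\rm Cox}$ is the Coxeter number.

**Proposition 3.4.** *Suppose that $f$ is not simple, or has type $A_r$ with $r\ne1,3$, or has type $E_r$. Then its family is admissible, and*
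$$\Phi_1\le\frac{mh^2}4(1-c)(2-c),\qquad \Phi_2\le\frac{mh^2}{12}(3-8c+3c^2).$$
*Both are equalities if $f$ is simple.*

*Proof.* Modulo $(F_x,F_y)$, every polynomial of weight less than $h$ is a combination of the $\phi_i$. If $f$ is simple, the $\phi_i$ span all of $\mathbb C[x,y]/(F_x,F_y)$. If not, then $a+b\le h/2$, so every polynomial of ordinary degree at most 2 has weight less than $h$. These polynomials surject onto any subscheme of length 3. In both cases Lemma 3.2 applies.

A factorisation $F=F_1F_2$ gives factors of $f$ of weights $h_1,h_2$. The two curves then meet in $h_1h_2/ab$ points, counted with multiplicity. If $f$ is not simple, then $h_1h_2\ge a(h-a)>2ab$. The number of points is $g+1\ge3$ in type $A_{2g+1}$ and 3 in type $E_7$. In the remaining cases $f$ is irreducible. So reducible fibres lie over $B_{\rm bad}$.

A smooth affine fibre is diffeomorphic to the Milnor fibre. Its homology is spanned by vanishing cycles and surjects onto $H_1(C_b)$. This gives (A2).

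In Lemma 3.3 the surfaces are the fibres of $\mathcal O(a)\oplus\mathcal O(b)$, with $M=\mathcal O(h)$ and $K=\mathcal O(-a-b)$. The scheme $F_x=F_y=0$ is finite flat of degree $m$ over $\mathbb P^2$, and $F$ cuts out $\Sigma$ in it. So
$$\delta=mh,\qquad\tau=cmh^2,\qquad\Theta=mh^2(1-c/3).$$

The weights $q$ of a monomial basis of the Jacobian algebra have generating function
$$\frac{(1-t^{h-a})(1-t^{h-b})}{(1-t^a)(1-t^b)}.$$
Put $t=\exp(s)$ and use
$$\frac{1-\exp(us)}{1-\exp(vs)}=\frac uv\exp\Bigl(\frac{u-v}2s+\frac{u^2-v^2}{24}s^2+O(s^3)\Bigr).$$
We find that the $q$ have mean $ch/2$ and variance $ch^2/12$. The $d_i$ are the positive numbers among the $h-q$, so
$$\sum d_i^2\le\sum_q(h-q)^2=mh^2\bigl((1-c/2)^2+c/12\bigr).$$
Equality holds when $f$ is simple. Substituting in the definition of $\Phi_k$ gives the result. ∎

### 3.3. Linear systems

**Proposition 3.5.** *Let $Y$ be a simply connected smooth projective surface and $L$ a line bundle of positive sectional genus. Suppose that:*

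- *$H^0(L)$ surjects onto $H^0(L|_\zeta)$ for every subscheme $\zeta$ of length at most 3;*
- *$h^0(L)=\chi(L)$;*
- *$C_1\cdot C_2\ge3$ whenever $C_1+C_2\in|L|$ with $C_1,C_2$ effective and nonzero.*

*Then the family over $B=H^0(L)$, with all weights 1, is admissible, and*
$$\Phi_1=\tfrac12\bigl(10\chi(\mathcal O_Y)-c_2(Y)-L^2\bigr).$$

*Proof.* Admissibility follows from Lemma 3.2, the third hypothesis and Lefschetz theory.

On $Y\times\mathbb P^2$ we have $M=L+H$, where $H$ is the class of a line. The curve $\Sigma$ is the zero locus of the relative 1-jet of $F$, so it has class $M(M^2+KM+c_2)$. Therefore
$$\deg M|_\Sigma=6L^2+3KL+c_2,\qquad\deg K|_\Sigma=3KL+K^2.$$
Lemma 3.3 and Noether's formula give $\Theta=2L^2-KL+c_2-8\chi(\mathcal O_Y)$. Finally, $\sum d_i^2=h^0(L)=\frac12(L^2-KL)+\chi(\mathcal O_Y)$. ∎

## 4. Vector fields along the fibres

Let $(V,\pi,\mathcal T)$ be a polynomial Selmer family of $k$-tuples, with $r\ge2$. We do not need admissibility in this section.

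By (P3) the general fibre of $\pi$ is connected and has positive dimension, so $N\ge3$. The general fibre is smooth and every fibre is reduced, so $\pi$ is smooth outside codimension 2. On $X$ we have an exact sequence
$$0\to\mathcal K\to V\otimes\mathcal O(1)\xrightarrow{\ d\pi\ }\bigoplus_i\mathcal O(ed_i)\to\mathcal Q\to0,\tag{4.1}$$
with $\mathcal Q$ supported in codimension at least 2. Let $\ell=\operatorname{ch}_2(\mathcal Q)$. This is the length of the restriction of $\mathcal Q$ to a general plane.

**Proposition 4.1.**

1. *If $\mu_{\min}(\mathcal K)<0$, then the image of $\pi_n$ has codimension at least $n-N$. In particular, a parametrisation has $\mu_{\min}(\mathcal K)\ge0$.*
2. *If $\mu_{\min}(\mathcal K)\ge0$, then $2\ell\le e^2\sum d_i^2-e\sum d_i$.*

*Proof.* A general point of the source of $\pi_n$ gives a map $\gamma\colon\mathbb P^1\to X$ of degree $n$ that avoids any given subset of codimension 2. The differential of $\pi_n$ there is obtained by pulling back (4.1) and taking global sections. Its cokernel is $H^1(\gamma^*\mathcal K)$. By generic smoothness,
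$$\operatorname{codim}\operatorname{im}\pi_n=h^1(\gamma^*\mathcal K).\tag{4.2}$$
If $\mathcal K$ has a torsion-free quotient $\mathcal K'$ of negative degree, then $h^1(\gamma^*\mathcal K)\ge h^1(\gamma^*\mathcal K')\ge n-N$. This proves Part 1.

Let the Harder–Narasimhan factors of $\mathcal K$ have ranks $s_j$ and slopes $\mu_j$. Since $\mathcal K\subset V\otimes\mathcal O(1)$, in Part 2 we have $0\le\mu_j\le1$. Proposition 2.1 gives
$$N-e^2\sum d_i^2+2\ell=2\operatorname{ch}_2(\mathcal K)\le\sum s_j\mu_j^2\le\sum s_j\mu_j=N-e\sum d_i.\qquad∎$$

## 5. The theta sheaf

In this section the family of curves is admissible and $k=1$. Let $D\subset X$ be the divisor $\pi^*\Delta=0$. It is reduced by (P1).

### 5.1. The theta algebra

Let $\Lambda=H_1(C_b,\mathbb Z)$ with its intersection form. Let $\mathcal A$ be the algebra generated by symbols $u_\lambda$, for $\lambda\in\Lambda$, with relations
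$$u_\lambda u_{\lambda'}=i^{\langle\lambda,\lambda'\rangle}u_{\lambda+\lambda'},\qquad u_{2\lambda}=1.$$
Then $u_\lambda^2=1$, and $u_\lambda,u_{\lambda'}$ commute or anticommute according to the parity of $\langle\lambda,\lambda'\rangle$. A symplectic basis identifies $\mathcal A$ with $M_2(\mathbb C)^{\otimes g}$. It is the direct sum of the lines $\mathbb Cu_\lambda$ for $\lambda\in\Lambda/2$. The matrix trace of $u_\lambda$ vanishes unless $\lambda\in2\Lambda$.

The group $(\Lambda/2)\rtimes\operatorname{Sp}(\Lambda)$ acts on $\mathcal A$. A symplectic map $s$ sends $u_\lambda$ to $u_{s\lambda}$. The *translation* by $y\in\Lambda/2$ acts as conjugation by $u_y$. So the lines $\mathbb Cu_\lambda$ afford distinct characters of the translation group.

Let $\alpha\in\Lambda\setminus2\Lambda$ and $t_\alpha(\lambda)=\lambda+\langle\lambda,\alpha\rangle\alpha$. Put $R_\alpha=\frac18\operatorname{ad}(u_\alpha)\in\operatorname{End}(\mathcal A)$.

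**Lemma 5.1.** *The lifts of $t_\alpha$ with a fixed point on $\Lambda/2$ are $(0,t_\alpha)$ and $(\alpha,t_\alpha)$. They commute, and they act on $\mathcal A$ as $\exp(2\pi iR_\alpha)$ and $\exp(-2\pi iR_\alpha)$ respectively. The eigenvalues of $R_\alpha$ are $0,\pm\frac14$, and*
$$\operatorname{tr}(R_\alpha^2)=\rho:=4^g/32,\qquad\operatorname{tr}(R_\alpha R_{\alpha'})=0\quad\text{if }\alpha\not\equiv\alpha'\pmod 2.$$

*Proof.* The image of $t_\alpha-1$ on $\Lambda/2$ is $\{0,\alpha\}$, and $t_\alpha$ fixes $\alpha$. This gives the two lifts and shows that they commute.

By the relations, $t_\alpha$ fixes $u_\lambda$ if $\langle\lambda,\alpha\rangle$ is even and sends it to $-iu_\lambda u_\alpha$ otherwise. This is conjugation by $\exp(\pi iu_\alpha/4)$. Since $u_\alpha=i\exp(-\pi iu_\alpha/2)$, the other lift is conjugation by $\exp(-\pi iu_\alpha/4)$.

Finally, for traceless matrices $u,u'$ of size $2^g$ we have $\operatorname{tr}(\operatorname{ad}u\operatorname{ad}u')=2^{g+1}\operatorname{tr}(uu')$. ∎

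### 5.2. Construction and semistability

The curves and the torsor give a homomorphism $\pi_1(V^{\rm rs})\to(\Lambda/2)\rtimes\operatorname{Sp}(\Lambda)$. This defines a local system $\mathbb L$ with fibre $\mathcal A$. By (P3), the fundamental group of a general fibre of $\pi$ acts through the full translation group.

**Lemma 5.2.** *The local system $\mathbb L$ descends to $X\setminus D$.*

*Proof.* The class $z$ of a $\mathbb C^\times$-orbit is central in $\pi_1(V^{\rm rs})$. Its action commutes with translations, so it preserves each line $\mathbb Cu_\lambda$. Being an algebra automorphism, it is therefore a translation, say by $y$.

Centrality shows that $y$ is fixed by $\pi_1(V^{\rm rs})$. This group surjects onto $\pi_1(B^{\rm rs})$, because the general fibre is connected. So $y$ is orthogonal to every vanishing cycle, and $y=0$ by (A2). ∎

Let $\mathcal E$ be the canonical extension of $\mathbb L$ to $X$. We call it the *theta sheaf*. By the Picard–Lefschetz formula, (P2) and Lemma 5.1, its residues have the form $\pm R_\alpha$ with $\alpha$ a vanishing cycle. The exponents lie in $(-\frac12,\frac12)$, so the trace form of $\mathcal A$ extends to an isomorphism $\mathcal E\cong\mathcal E^\vee$. In particular $c_1(\mathcal E)=0$.

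**Proposition 5.3.** *If $\mu_{\min}(\mathcal K)\ge0$, then $\mathcal E$ is semistable. Hence $\operatorname{ch}_2(\mathcal E)\le0$.*

*Proof.* Local sections of $\mathcal K$ are scaling-invariant vector fields on $V$ tangent to the fibres of $\pi$. They kill $\pi^*\Delta$, so their images on $X$ are tangent to $D$. Differentiation along them therefore preserves $\mathcal E$.

Let $\mathcal F\subset\mathcal E$ be the maximal destabilising subsheaf. The connection induces an $\mathcal O$-linear map $\mathcal K\otimes\mathcal F\to\mathcal E/\mathcal F$. This map vanishes, because
$$\mu_{\min}(\mathcal K\otimes\mathcal F)\ge\mu(\mathcal F)>\mu_{\max}(\mathcal E/\mathcal F).$$

So $\mathcal F$ is a flat subbundle on a dense Zariski open subset of a general fibre $V_b$. The fundamental group of this subset surjects onto that of $V_b$. Hence a general fibre of $\mathcal F$ is stable under all translations, and it contains some $u_\lambda$.

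Since $u_\lambda^2=1$, the trace form gives a nonzero map $\mathcal F\to\mathcal F^\vee$. Thus $\mu(\mathcal F)\le0=\mu(\mathcal E)$, and $\mathcal E$ is semistable. The last claim is Proposition 2.1(2). ∎

### 5.3. The second Chern character

Let $S\subset X$ be a general plane. By (P1) it avoids the preimage of $B_{\rm bad}$. It meets the preimages of the binodal and cuspidal loci transversally, at $e^2\nu$ and $e^2\tau$ points where $\pi$ is smooth. The curve $D\cap S$ is reduced of degree $e\delta$, and $\mathcal E|_S$ is the canonical extension of $\mathbb L|_S$.

Suppose that $x\in S$ lies above a curve with one node, with vanishing cycle $\alpha$. Take a small ball in $V$ around a lift of $x$. By Lemma 5.1, every meridian of the discriminant in this ball acts as one of two commuting elements. So the local monodromy is abelian, and each local branch has a well defined sign. We get a factorisation
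$$\pi^*\Delta=k_+k_-,$$
in which either factor may be a unit. Let $I_x$ be the intersection multiplicity of $k_+|_S$ and $k_-|_S$ at $x$, and put $I(\mathcal T)=\sum_xI_x$.

**Proposition 5.4.** *We have $2\operatorname{ch}_2(\mathcal E)=\rho\,\bigl(e^2\Theta-4I(\mathcal T)\bigr)$.*

*Proof.* We compute the terms $\gamma_x$ of Lemma 2.2.

*One node.* The residues are $R_\alpha$ on the branches of one sign and $-R_\alpha$ on the others. So $\gamma_x=4\rho I_x$.

*Two nodes.* The two branches are transverse. The vanishing cycles $\alpha_1,\alpha_2$ are disjoint, and they are independent modulo 2 because the curve is irreducible. The residues $\pm R_{\alpha_1}$ and $\pm R_{\alpha_2}$ commute, and their product has trace zero. So $\gamma_x=2\rho$.

*A cusp.* The local fundamental group is the braid group on three strands. Its two generators have vanishing cycles $\alpha_1,\alpha_2$ with $\langle\alpha_1,\alpha_2\rangle=1$. Each generator fixes an affine hyperplane of the torsor, parallel to $\alpha_j^\perp$. The two hyperplanes meet, so the torsor is trivial near $x$.

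Splitting off $\mathbb Z\alpha_1+\mathbb Z\alpha_2$ from $\Lambda$, we see that locally $\mathbb L\cong(\mathbb C\oplus\mathbb L_0)^{\oplus4^{g-1}}$. Here $\mathbb L_0$ has rank 3, and the generators act on it as quarter turns about orthogonal axes. All such ordered pairs of rotations are conjugate in $\operatorname{SO}_3(\mathbb R)$. So $\gamma_x/\rho$ is a universal constant, which we can find from one example.

Let $P=z^3+pz+q$, with roots $\theta_1,\theta_2,\theta_3$. Consider the free module $\mathbb C[p,q,z]/(P)$ over $\mathbb C[p,q]$. Give it the connection for which an element $w$ has flat coordinates $w(\theta_j)/\sqrt{P'(\theta_j)}$. Exchanging two roots by a half twist acts as a quarter turn about the third coordinate axis. So the local system is $\mathbb L_0$.

Near a smooth point of the discriminant, write $\theta_{1,2}=z_0\pm\sqrt t$. The rank 2 factor of the algebra has basis $\sqrt{z-\theta_3}$ and $(z-z_0)\sqrt{z-\theta_3}$. The flat coordinates of these two elements are constant vectors times $t^{-1/4}$ and $t^{1/4}$. So this module is the canonical extension.

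Now let $p,q$ be general ternary forms of degrees 2 and 3. The discriminant is a sextic whose only singularities are six cusps. The flat coordinates of $1,z,z^2$ have weights $-1,0,1$, so the extension on $\mathbb P^2$ is $\mathcal O(1)\oplus\mathcal O\oplus\mathcal O(-1)$. Here $\rho=\frac18$, and Lemma 2.2 reads
$$2=\tfrac18\,(36-6\gamma_x/\rho).$$
Thus $\gamma_x=\frac{10}3\rho$.

Adding the three kinds of terms gives the formula. ∎

As a check, take binary quartic forms. Then $\Theta=36-20=16$. The branches of opposite sign meet along the locus of squares, which has degree 4. So $\operatorname{ch}_2(\mathcal E)=0$.

## 6. The inequality

**Theorem 6.1.** *Let $C\to B$ be admissible. Let $(V,\pi,\mathcal T)$ be a polynomial Selmer family of $k$-tuples with $\mu_{\min}(\mathcal K)\ge0$, for example a parametrisation. Then $e\,\Phi_k\ge\sum d_i$.*

*Proof.* Let $S$ be a general plane, and let $x\in S$ lie above a curve with one node. As in §5.3, each local branch of the discriminant in $V$ has a label $\epsilon\in\mathbb F_2^k$. So $\pi^*\Delta=\prod_\epsilon k_\epsilon$ near a lift of $x$. Put
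$$n_x=\sum_{\{\epsilon,\epsilon'\}}(k_\epsilon|_S\cdot k_{\epsilon'}|_S)_x,$$
where the sum is over unordered pairs of distinct labels.

We first claim that $\mathcal Q|_S$ has length at least $n_x$ at $x$. The discriminant in $B$ is smooth at the image of $x$, so $d\Delta$ is nonzero there. Hence $\mathcal Q$ surjects locally onto the quotient of $\mathcal O$ by the partial derivatives of $\pi^*\Delta$. By the Leibniz rule, these lie in the ideal generated by the $\pi^*\Delta/k_\epsilon$.

To find the colength of this ideal in $\mathcal O_{S,x}$, number the factors $k_1,k_2,\dots$. They are pairwise coprime. Let $\mathfrak a_j$ be generated by the products of all but one of $k_1,\dots,k_j$. Then $\mathfrak a_j=k_j\mathfrak a_{j-1}+(k_1\cdots k_{j-1})$, and coprimality gives an exact sequence
$$0\to\mathcal O/\mathfrak a_{j-1}\xrightarrow{\,k_j\,}\mathcal O/\mathfrak a_j\to\mathcal O/(k_j,\,k_1\cdots k_{j-1})\to0.$$
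By induction the colength is $n_x$. This proves the claim, so $\ell\ge\sum_xn_x$.

Each nonzero linear form $\chi$ on $\mathbb F_2^k$ gives a $J[2]$-torsor $\chi_*\mathcal T$ satisfying (P2) and (P3). By Propositions 5.3 and 5.4,
$$I(\chi_*\mathcal T)\ge e^2\Theta/4.$$
Two distinct labels are separated by exactly $2^{k-1}$ of the forms $\chi$. Summing over $\chi$ gives
$$2^{k-1}\ell\ \ge\ \sum_{\chi\ne0}I(\chi_*\mathcal T)\ \ge\ (2^k-1)\,e^2\Theta/4.$$
With Proposition 4.1(2), this yields
$$(1-2^{-k})\,e^2\Theta\ \le\ 2\ell\ \le\ e^2\sum d_i^2-e\sum d_i.\qquad∎$$

**Corollary 6.2.** *Let $C\to B$ be admissible with $\Phi_k\le0$. For every polynomial Selmer family of $k$-tuples, the image of $\pi_n$ has codimension at least $n-N$. In particular there is no parametrisation of $k$-tuples.*

*Proof.* Theorem 6.1 forces $\mu_{\min}(\mathcal K)<0$. Apply Proposition 4.1(1). ∎

*Proof of necessity in Theorem 1.2.* If $f$ is not simple, then $1\le c<2$. So $\Phi_1\le0$ by Proposition 3.4. ∎

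*Proof of Theorem 1.4.* The hypotheses of Proposition 3.5 hold in both cases. For plane curves $\Phi_1=(7-d^2)/2<0$. For bidegree $(m,m')$ we have $\Phi_1=3-mm'<0$. ∎

*Proof of Theorem 1.5.* The Coxeter number is at least 5, so $\frac35\le c<1$. On this interval $3-8c+3c^2<0$. So $\Phi_2<0$ by Proposition 3.4. ∎

## 7. Simple singularities

### 7.1. Thorne's parametrisation

Let $f$ be simple, of any type other than $A_1$. Scale the weights so that $d_i=\deg p^*b_i$. Let $\kappa$ be a Kostant section and $Z\to B$ its centraliser in $G$. Let $B^1$ be the complement of the singular locus of the discriminant, and $j\colon B^{\rm rs}\to B^1$ the inclusion. We use the following facts.

- **(T1)** The map $p$ is flat, and regular elements are dense in every fibre [KR]. It is smooth exactly on the regular locus $W^{\rm reg}$, and there the action identifies $\mathfrak g$ with $\ker dp$. Moreover $\dim W=\sum d_i$. See [La, §§3.1, 3.6, 8.1].
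- **(T2)** The map $G\times B^1\to W^{\rm reg}|_{B^1}$, $(s,b)\mapsto s\kappa_b$, is étale and surjective, and $Z|_{B^1}\cong j_*J[2]$. The group $J_b[2]$ has no nonzero monodromy invariant. See [La, §§3.6, 3.9, 4.2–4.4].
- **(T3)** For $b\in B^{\rm rs}$ we have $\mathfrak g^{Z_b}=0$. Indeed, the characters of $Z_b$ on $\mathfrak g$ are the restrictions of the positive roots, and these are nontrivial by [La, §4.2].
- **(T4)** The trace form of $W$ on $\mathfrak g$ is $\eta$ times the Killing form, with $\eta>1$.

The last fact is read off from the list of representations in [La, §3.2]:

| Type | $A_r$ | $D_r$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\mathfrak g$ | $\mathfrak{so}_{r+1}$ | $\mathfrak{so}_r\times\mathfrak{so}_r$ | $\mathfrak{sp}_8$ | $\mathfrak{sl}_8$ | $\mathfrak{so}_{16}$ |
| $W$ | $\operatorname{Sym}^2_0$ | $(r)\boxtimes(r)$ | $\wedge^4_0$ | $\wedge^4$ | half spin |
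| $\eta$ | $\frac{r+3}{r-1}$ | $\frac r{r-2}$ | $\frac75$ | $\frac54$ | $\frac87$ |

*Proof of sufficiency in Theorem 1.2.* Take $V=W$ and $\pi=p$, and let $\mathcal T$ be the torsor $G\times B^{\rm rs}\to W^{\rm rs}$. This is *Thorne's torsor*.

The fibres of $p$ are generically smooth complete intersections, so they are reduced and (P1) holds. By (T2) the torsor has étale local sections at general points of the discriminant, which gives (P2). Its restriction to a fibre is the connected group $G$, which gives (P3).

By (T1) the sheaf $\mathcal K$ is trivial outside codimension 2. So every $\pi_n$ is dominant, by (4.2). ∎

### 7.2. Proof of Theorem 1.3

Let $(V,\pi,\mathcal T)$ be a parametrisation with $e=1$.

**Step 1: a $G$-torsor on $X$.** Push out $\mathcal T$ along $J[2]\cong Z\subset G$. This gives a $G$-torsor $\mathcal P$ on $V^{\rm rs}$ with an equivariant map $\varphi\colon\mathcal P\to W$ over $B$. The locus where $\varphi=\kappa$ is $\mathcal T$.

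At a general point of the discriminant, (P2) provides an étale local section of $\mathcal T$, which trivialises $\mathcal P$. Two such sections differ by a section of $j_*J[2]=Z$. So $(\mathcal P,\varphi)$ extends in codimension 1, with $\varphi$ taking regular values. By the purity lemma of [La, §7.3], applied to two-dimensional local rings, it extends uniquely outside a subset of codimension at least 3.

On $\mathbb G_m\times V^{\rm rs}$, consider the isomorphisms between the pullback of $(\mathcal P,\varphi)$ under scaling by $\lambda$ and the pair $(\mathcal P,\lambda\varphi)$. They form a $Z$-torsor, trivialised at $\lambda=1$. Its monodromy around $\mathbb G_m$ is a global section of $Z$ on $V^{\rm rs}$, which vanishes by (T2). So the trivialisation extends uniquely, and it gives a $\mathbb G_m$-equivariant structure. This structure extends in codimension 1 by (T2) and in codimension 2 by purity.

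Thus $\mathcal P$ descends to an open set $U\subset X$ whose complement has codimension at least 3. Let $\mathcal G$ and $\mathcal W$ be the bundles associated with $\mathfrak g$ and $W$, extended reflexively to $X$. Both have $c_1=0$, and $\varphi$ is a section of $\mathcal W(1)$.

**Step 2: $\mathcal G$ is semistable.** Where $\varphi$ is regular, (T1) shows that a local section of $\mathcal K$ lifts uniquely to an invariant vector field on $\mathcal P$ that kills $\varphi$. This defines a connection on $\mathcal G$ along $\mathcal K$ outside codimension 2, and hence everywhere. It is tangent to $\mathcal T$, so by (P3) its monodromy on a general fibre $V_b$ is $Z_b$.

Suppose that the maximal destabilising subsheaf $\mathcal F\subset\mathcal G$ has positive slope. As in Proposition 5.3, its general fibre is stable under $Z_b$. So that fibre contains a $Z_b$-eigenvector $\xi\ne0$.

By Proposition 2.1(1), bracketing with $\mathcal F$ moves each step of the Harder–Narasimhan filtration into a strictly smaller step. So $\xi$ is nilpotent. By the Jacobson–Morozov theorem there is $y\in\mathfrak g$ with $[y,\xi]=2\xi$. The average of $y$ over $Z_b$ satisfies the same equation, so it is a nonzero element of $\mathfrak g^{Z_b}$. This contradicts (T3).

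Therefore $\mathcal G$ is semistable, and $\operatorname{ch}_2(\mathcal G)\le0$.

**Step 3: $\mathcal P$ is trivial.** On a general plane $S\subset U$, the action of $\mathfrak g$ on $\varphi$ and the differential of $p$ give a complex
$$0\to\mathcal G\to\mathcal W(1)\to\bigoplus_i\mathcal O(d_i)\to\mathcal Q'\to0,$$
where $\mathcal Q'$ is the cokernel. It is exact outside a finite set by (T1). It is therefore exact everywhere, since $\mathcal G$ and the kernel of the middle map are both reflexive.

Locally $\pi=p\circ\varphi$. By the chain rule, $\mathcal Q'$ is a quotient of $\mathcal Q|_S$. Using (T1), (T4) and Proposition 4.1(2), we get
$$\sum d_i^2-\sum d_i-2(\eta-1)\operatorname{ch}_2(\mathcal G)=2\operatorname{length}\mathcal Q'\le2\ell\le\sum d_i^2-\sum d_i.$$
So $\operatorname{ch}_2(\mathcal G)\ge0$. By Step 2 it is zero, and Proposition 2.1(3) shows that $\mathcal G$ is trivial.

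The bracket on $\mathcal G$ is then constant. Hence $\mathcal P$ reduces to the finite centre of $G$. Since $U$ is simply connected, $\mathcal P$ is trivial.

**Step 4: conclusion.** The section $\varphi$ of $W\otimes\mathcal O(1)$ is now a linear map $V\to W$. It satisfies $\pi=p\circ\varphi$, and it pulls Thorne's torsor back to $\mathcal T$.

The sheaf $\mathcal K/(\ker\varphi\otimes\mathcal O(1))$ is torsion-free of degree $\operatorname{rank}\varphi-\sum d_i$. This degree is nonnegative by Proposition 4.1(1). Since $\sum d_i=\dim W$, the map $\varphi$ is surjective. ∎

## References

- [BG] M. Bhargava, B. Gross, *The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point*, in Automorphic Representations and L-functions, Tata Institute, 2013.
- [BH] M. Bhargava, W. Ho, *Coregular spaces and genus one curves*, Camb. J. Math. 4 (2016).
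- [BS] M. Bhargava, A. Shankar, *Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves*, Ann. of Math. 181 (2015).
- [BSS] M. Bhargava, A. Shankar, A. Swaminathan, *The second moment of the size of the 2-Selmer group of elliptic curves*, arXiv:2110.09063.
- [BSW] M. Bhargava, A. Shankar, X. Wang, *Geometry-of-numbers methods over global fields II: Coregular representations*, arXiv:2604.16978.
- [De] P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.
- [dJS] A. J. de Jong, J. Starr, *Higher Fano manifolds and rational surfaces*, Duke Math. J. 139 (2007).
- [DP] A. Deopurkar, A. Patel, *Sharp slope bounds for sweeping families of trigonal curves*, Math. Res. Lett. 20 (2013).
- [EV] H. Esnault, E. Viehweg, *Logarithmic de Rham complexes and vanishing theorems*, Invent. Math. 86 (1986).
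- [He] C. Hertling, *Frobenius Manifolds and Moduli Spaces for Singularities*, Cambridge University Press, 2002.
- [HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.
- [KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).
- [Ku] A. Kulkarni, *An arithmetic invariant theory of curves from $E_8$*, arXiv:1711.08843.
- [La] J. Laga, *Graded Lie algebras, compactified Jacobians and arithmetic statistics*, arXiv:2204.02048.
- [Lan] A. Landesman, *The geometric average size of Selmer groups over function fields*, arXiv:1811.00966.
- [LR] J. Laga, B. Romano, *Families of curves in Vinberg representations*, arXiv:2508.09607.
- [Mu] D. Mumford, *On the equations defining abelian varieties I*, Invent. Math. 1 (1966).
- [Oh] M. Ohtsuki, *A residue formula for Chern classes associated with logarithmic connections*, Tokyo J. Math. 5 (1982).
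- [Ol] M. Oller, *Arithmetic statistics of isogeny Selmer groups associated to hyperelliptic curves*, arXiv:2606.06327.
- [PR] B. Poonen, E. Rains, *Random maximal isotropic subspaces and Selmer groups*, J. Amer. Math. Soc. 25 (2012).
- [Sa] K. Saito, *Einfach-elliptische Singularitäten*, Invent. Math. 23 (1974).
- [Si] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992).
- [Th1] J. Thorne, *Vinberg's representations and arithmetic invariant theory*, Algebra Number Theory 7 (2013).
- [Th2] J. Thorne, *Arithmetic invariant theory and 2-descent for plane quartic curves*, Algebra Number Theory 10 (2016).
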